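\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{itemsep=2pt,topsep=2pt}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\AP}{\mathsf{R}^{\mathsf{AP}}}
\newcommand{\SP}{\mathsf{R}^{\mathsf{SP}}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\brho}{\bar\rho}
\newcommand{\bmu}{\bar\mu}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\textit{#1}}\ }

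\title{Prescreening in All-Pay Auctions without Monotone Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller who can rank $m$ bidders by valuation admits the top $n$ to an all-pay auction. Sun, Sun, Yan and Wu (2025) showed that admitting two is optimal, and beats the first-price and second-price auctions, provided that a strictly monotone equilibrium exists. For any given prior this proviso fails once $m$ is large. We analyze the auction without it. With two admitted bidders there is a unique equilibrium for every prior, which we describe by concave majorants. Its revenue strictly exceeds the second-price revenue for every prior and every $m\ge3$. For every prior and every $k$, it also exceeds the second-price revenue from $m+k$ bidders once $m$ is large. The optimality of two, in contrast, does not extend to all priors: the admitted numbers that can be optimal are exactly $2,\dots,m-1$. Two is again the unique optimum in large markets if the prior has a regularly varying upper tail. When the density is continuous and positive at the top, prescreening is asymptotically worth $m/3$ additional bidders.
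\end{abstract}

\begin{quote}
\emph{``No amount of bargaining power is as valuable to the seller as attracting one extra bona fide bidder.''} --- \emph{Auctions versus Negotiations} \citep{BK96}
\end{quote}

\section{Introduction}\label{sec:intro}

Contest organizers seldom let every applicant compete. A funding agency invites a few full proposals, and a design competition names a shortlist. A place on the shortlist tells a participant that her rivals are strong, and the stronger she is, the stronger she expects them to be. In an all-pay auction, where losing bids are forfeited, this can outweigh the effect of her own valuation, so that bids no longer increase with valuations.

\citet{SSYW25} study a seller who ranks $m$ bidders with independent and identically distributed (i.i.d.)\ valuations by means of a predictor and admits the top $n$. Their most striking conclusions concern the all-pay auction under a perfect predictor. Admitting two bidders is optimal (their Theorem~4(i)). Doing so beats the first-price and second-price auctions, and for large $m$ it beats them even if they have one more bidder (their Theorem~5). For regular priors and large $m$ it therefore beats the optimal auction without prescreening (their Corollary~1).

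These conclusions assume that a symmetric and strictly monotone (SSM) equilibrium exists. Under the uniform prior, no SSM equilibrium with $n=2$ exists when $m\ge4$. Under \emph{any} prior, none exists when $m$ is large (Observation~\ref{obs:fail}). In particular, the two large-market statements apply to no fixed prior. In this paper we keep the perfect predictor, drop the assumption, and determine which conclusions survive.

We first solve the auction with two admitted bidders. It has exactly one equilibrium for every prior. A bidder's payoff is concave in her bid, and her marginal probability of winning at a bid $b$ is a least concave majorant, taken over the types who are willing to bid $b$ or more (Theorem~\ref{thm:eq}).

We then prove the revenue ranking with no hypothesis on equilibrium play (Theorem~\ref{thm:rank}). The revenue is at least the expected valuation of the \emph{losing} finalist, and it strictly exceeds the second-price revenue for every prior and every $m\ge3$. Moreover, for every prior, the gain from prescreening divided by the gain from one more bidder tends to infinity with $m$.

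The optimality of two fares differently. It holds for every prior if and only if $m\le3$. For each $k\in\{2,\dots,m-1\}$ there is a prior under which admitting $k$ bidders extracts the full surplus and no other number does (Theorem~\ref{thm:range}). In large markets, however, two is uniquely optimal for every prior with a regularly varying upper tail, and we find the exact asymptotics of its revenue (Theorem~\ref{thm:large}). We do not know whether the tail condition can be removed from this last optimality statement.

\smallskip
\noindent\textbf{Related Works.}
The closest papers are \citet{SSYW25} and its predecessor \citet{SSYJ24}, which derives the posterior beliefs and the exact condition for an SSM equilibrium under a perfect ranking. \citet{LLLQY25} add the choice of prizes and work with monotone strategies. \citet{LLLQY26} note that existence is not guaranteed in these models and restore it by disclosing the valuation of the best excluded contestant. Admitted types are then independent, and the total bid does not depend on the admitted number. Our Theorem~\ref{thm:rank} thus shows that a revenue-maximizing seller who admits two bidders strictly prefers to conceal the cutoff.

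Monotone equilibria of all-pay auctions with correlated types are studied by \citet{KM97}, \citet{S14} and \citet{LP17}. Non-monotone equilibria have been characterized for finite type spaces. \citet{RT16} construct the symmetric equilibria of two-bidder auctions by tracking the active types from one bid level to the next, and our description is a continuous-type relative of theirs. \citet{CMV19} solve the case of binary affiliated signals and find that, with two bidders, the all-pay auction outperforms the standard formats. We have a continuum of types and an arbitrary prior, but only the correlation that prescreening creates. \citet{D26} solves the two-bidder auction for arbitrary \emph{independent} distributions.

General existence theorems for auctions with ties are given by \citet{OS23} and \citet{H23}. Our short existence proof is standard and is included for completeness. The observation that a two-bidder all-pay auction is strategically zero-sum, in the sense of \citet{MV78}, is also known; see \citet{P23}. We further use the envelope argument of \citet{M81} and a maximum principle of the kind familiar from obstacle problems. That correlation can allow full surplus extraction goes back to \citet{CM88}.

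\smallskip
\noindent\textbf{Organization.}
Section~\ref{sec:model} sets up the model and Section~\ref{sec:beliefs} rewrites the bidders' payoffs. Section~\ref{sec:eq} solves the game with two admitted bidders. Section~\ref{sec:rank} compares auction formats, Section~\ref{sec:opt} studies the optimal admitted number, and Section~\ref{sec:closing} lists open questions. The proofs are in Appendix~\ref{app:proofs}.

\section{Model Setup}\label{sec:model}

A seller offers one item to $m\ge3$ risk-neutral bidders. Their private valuations are i.i.d.\ from a \emph{prior} $F$, by which we mean any continuous, strictly increasing distribution function on $[0,1]$ with $F(0)=0$. We index a bidder by her quantile $u$, called her \emph{type}. Types are uniform on $[0,1]$, and type $u$ has valuation $v(u)=F^{-1}(u)$.

The seller commits to a number $n\in\{2,\dots,m\}$ and admits the $n$ highest types. An admitted bidder learns who has been admitted and nothing else. The admitted bidders submit nonnegative bids and pay them, and the highest bid wins, with ties broken uniformly at random. This is the model of \citet{SSYW25} with a perfect predictor.

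A strategy is a probability measure $\lambda$ on pairs $(u,b)$ of a type and a bid whose first marginal is uniform \citep{MW85}. We write $G(u,b)$ for the probability that type $u$ bids at most $b$. Strategies may be mixed and need not be monotone. For $n=2$ we consider all Bayesian Nash equilibria. For $n\ge3$, ``equilibrium'' means symmetric equilibrium, and our statements hold for every one of them.

\textit{Notation.}
The valuations in decreasing order are $V_{(1)},\dots,V_{(m)}$. We write $\AP(n,m)$ for the expected all-pay revenue in an equilibrium, and $\SP(m)=\E[V_{(2)}]$. Under a perfect predictor, the first-price and second-price auctions both earn $\SP(m)$ for every $n$ \citep[Theorem~2 and Proposition~7(i)]{SSYW25}. The optimal revenue of a Bayesian incentive compatible and interim individually rational mechanism that does not use the predictor is $\OPT(m)$.

In the proofs we also use the game in which $v$ is any continuous nondecreasing function $[0,1]\to[0,1]$ that vanishes only at $0$, with admission still by type. We call such a $v$ a \emph{profile}.

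\section{Beliefs and an Equivalent Game}\label{sec:beliefs}

Type $u$ is admitted with probability
\[
J_n(u)=\Pr\{\mathrm{Bin}(m-1,1-u)\le n-1\}.
\]
Let $W(u,b)$ be the probability that type $u$ is admitted and wins if she bids $b$. Her payoff conditional on admission is $\pi(u,b)/J_n(u)$, where
\[
\pi(u,b)=v(u)W(u,b)-J_n(u)\,b .
\]
We may therefore imagine that all $m$ bidders bid in advance, maximizing $\pi$, and that only admitted bids count. Let $U(u)=\max_b\pi(u,b)\ge0$. Since $W\le J_n$, no type $u>0$ bids more than $v(u)$. The revenue of a symmetric equilibrium is
\begin{equation}\label{eq:account}
\R=\E[\text{winner's valuation}]-m\int_0^1U(u)\,du .
\end{equation}

\begin{lemma}[Existence and Winning Probabilities]\label{lem:exist}
For every profile and every $n$, a symmetric equilibrium exists. In any symmetric equilibrium the distribution of bids has no atoms, and for $n<m$,
\begin{equation}\label{eq:W}
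W(u,b)=\binom{m-1}{n-1}\int_0^u\Bigl(\int_t^1G(s,b)\,ds\Bigr)^{n-1}dt^{m-n}.
\end{equation}
For $n=m$, $W(u,b)$ does not depend on $u$.
\end{lemma}

The ratio $\theta_n=v/J_n$ is, up to a constant, the \emph{inflated type} of \citet{SSYW25}. An SSM equilibrium exists if and only if $\theta_n$ is nondecreasing (\citealp[Theorem~1]{SSYJ24}; \citealp[Proposition~5(ii)]{SSYW25}). For $n=2$ this is a severe restriction.

\begin{observation}\label{obs:fail}
For every prior, there is no SSM equilibrium with $n=2$ once $m$ is large. For the uniform prior there is none when $m\ge4$.
\end{observation}

Indeed, if $\theta_2$ is nondecreasing, then $\theta_2\le\theta_2(1)=1$, so $v(u)\le J_2(u)\le(m-1)u^{m-2}$ for all $u$. This fails at $u=1/2$ for large $m$, and it fails near $u=0$ if $v(u)=u$ and $m\ge4$.\footnote{Theorem~5(ii) and Corollary~1 of \citet{SSYW25} also assume that the functions $m(m+1)xF^{m-1}(x)(1-F(x))F'(x)$ have a common integrable majorant. No prior satisfies this either: the functions tend to $0$ almost everywhere, while their integrals $\SP(m+1)$ tend to $1$.}

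\section{Equilibrium Analysis}\label{sec:eq}

In this section $n=2$. Write $J=J_2$, $\varphi=J/v$ and $y(u)=(m-1)u^{m-2}$. For a finite measure $\nu$ on $[0,1]$, define
\[
(\K\nu)(u)=\int y(\min\{u,s\})\,\nu(ds)=\int_0^u\nu((t,1])\,dy(t).
\]
Then $W(\cdot,b)=\K(G(s,b)\,ds)$ by \eqref{eq:W}, and $J=\K(ds)$, that is, $J(u)=u^{m-1}+y(u)(1-u)$.

Let $\cC$ be the class of continuous nonnegative functions on $[0,1]$ that are nondecreasing and concave \emph{as functions of $y(u)$}. If $\nu\ge0$, then $\K\nu$ belongs to $\cC$, vanishes at $0$, is affine in $y$ on every interval outside $\supp\nu$, and is constant above $\supp\nu$. This gives a \emph{domination principle}:
\begin{equation}\label{eq:dom}
\text{if } h\in\cC \text{ and } \K\nu\le h \text{ on } \supp\nu, \text{ then } \K\nu\le h \text{ on } [0,1].
\end{equation}
For $b>0$, let $S_b$ be the set of types $u>0$ who have a best response of at least $b$.

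\begin{theorem}[Equilibrium with Two Admitted Bidders]\label{thm:eq}
Let $n=2$ and let $v$ be any profile.
\begin{enumerate}[(i)]
\item There is exactly one equilibrium, and it is symmetric.
\item In it, $\lambda(du,db)=\rho_b(du)\,db$ for some finite measures $\rho_b$, and $W(u,b)$ is concave in $b$. For almost every $b$, the derivative $w_b=\partial_bW(\cdot,b)=\K\rho_b$ is the least function in $\cC$ that majorizes $\varphi$ on $S_b$, and $w_b=\varphi$ on $\supp\rho_b$.
\item If $\tilde v\le v$ is another profile, with equilibrium winning probability $\widetilde W$, then $W\le\widetilde W$.
\end{enumerate}
\end{theorem}

The equilibrium can be pictured by letting $b$ rise from zero. We stretch a concave majorant over the graph of $\varphi$ on the types that are left. Only types at which the majorant touches the graph bid $b$, at rates given by its curvature. Types strictly below the majorant wait and accumulate rent. A type that has used up its probability mass drops out, and the majorant falls.

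The revenue comparisons rest on the next lemma. Let $\mu_b(du)=(1-G(u,b))\,du$ be the measure of types who bid more than $b$, and let $M_b=\K\mu_b=J-W(\cdot,b)$. For a threshold $t$, set
\[
\brho_b(t)=\rho_b((t,1]),\quad \alpha_b(t)=\int_{(0,t]}y\,d\rho_b,\qquad
\bmu_b(t)=\mu_b((t,1]),\quad \Lambda_b(t)=\int_{(0,t]}y\,d\mu_b .
\]
Thus $w_b=\alpha_b+y\brho_b$ and $M_b=\Lambda_b+y\bmu_b$. Also $\partial_b\bmu_b=-\brho_b$ and $\partial_b\Lambda_b=-\alpha_b$, with initial values $\bmu_0(t)=1-t$ and $\Lambda_0(t)=t^{m-1}$.

\begin{lemma}[Hazard Rates]\label{lem:hazard}
For almost every $b>0$ the following hold.
\begin{enumerate}[(i)]
\item If $t\in S_b$ and $r=1-b/v(t)$, then
\[
\brho_b(t)\le\frac{1-t}{v(t)},\qquad \bmu_b(t)\ge r(1-t),\qquad
\alpha_b(t)\ge\frac{t^{m-1}}{v(t)},\qquad \Lambda_b(t)\le r\,t^{m-1}.
\]
\item For every $t>0$, we have $\alpha_b(t)\bmu_b(t)\ge\brho_b(t)\Lambda_b(t)$ and $\Lambda_b(t)\le(1-b/v(t))^+t^{m-1}$.
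\item $M_b\le(1-b/v(1))^+J$.
\end{enumerate}
\end{lemma}

Part (ii) is what remains of monotonicity. Given that exactly one finalist lies above a threshold, her bid dominates her rival's in the hazard rate order.

\section{Revenue Ranking}\label{sec:rank}

Let $V_{\mathsf{loser}}$ be the valuation of the admitted bidder who loses when $n=2$. It is at least $V_{(2)}$, and it equals $V_{(1)}$ whenever the item is misallocated.

\begin{theorem}[Revenue Ranking]\label{thm:rank}
Fix any prior.
\begin{enumerate}[(i)]
\item For every $m\ge3$, we have $\AP(2,m)\ge\E[V_{\mathsf{loser}}]$ and $\AP(2,m)>\SP(m)$.
\item As $m\to\infty$,
\[
\frac{\AP(2,m)-\SP(m)}{\SP(m+1)-\SP(m)}\longrightarrow\infty .
\]
For every fixed $k$, we have $\AP(2,m)>\SP(m+k)$ for all large $m$.
\end{enumerate}
\end{theorem}

Non-monotone bidding destroys surplus, so one might expect it to hurt the seller. Part (i) shows that the bidders' rents fall by more than enough to compensate: the seller's gain over the second-price auction is at least the surplus destroyed.

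\citet{BK96} prove that $\SP(m+1)\ge\OPT(m)$ if the prior is regular, that is, if it has a positive density $f$ and $z-(1-F(z))/f(z)$ is nondecreasing. Part (ii) therefore has the following consequence.

\begin{corollary}[Prescreening vs.\ Optimal Auctions]\label{cor:opt}
For every regular prior, $\AP(2,m)>\OPT(m)$ for all large $m$.
\end{corollary}

\begin{remark}\label{rem:tight}
Neither part of Theorem~\ref{thm:rank} can be made uniform in the prior. Fix $m$ and $p\in(0,1)$, and take $v\le\varepsilon$ on $[0,p]$ and $v\ge1-\varepsilon$ on $[p+\varepsilon,1]$. By bidding $\varepsilon$, a type above $p+\varepsilon$ secures $(1-\varepsilon)p^{m-1}-\varepsilon$. By \eqref{eq:account}, every $n$ then earns at most
\[
1-p^m-m(1-p)p^{m-1}+O(\varepsilon)=\SP(m)+O(\varepsilon),
\]
which is less than $\SP(m+1)$ for small $\varepsilon$.
\end{remark}

\section{Optimal Prescreening}\label{sec:opt}

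We call an admitted number \emph{uniquely optimal} if each of its equilibria earns strictly more than each equilibrium of every other number. For $2\le k<m$, the function $J_k$ increases strictly from $0$ to $1$, so it is the quantile function of a prior.

\begin{theorem}[Possible Optimal Numbers]\label{thm:range}
Let $m\ge3$.
\begin{enumerate}[(i)]
\item For every prior, admitting all bidders earns strictly less than admitting two.
\item Let $2\le k\le m-1$ and $v=J_k$. Every equilibrium with $n=k$ earns the full surplus $\E[V_{(1)}]$, and $k$ is uniquely optimal.
\end{enumerate}
In particular, admitting two is optimal for every prior when $m=3$, and for no larger $m$.
\end{theorem}

Thus the SSM hypothesis cannot be dropped from Theorem~4(i) of \citet{SSYW25}. A monotone hazard rate is no substitute for it.

\begin{example}
Let $m=4$ and $F(z)=1-(1-z)^{1/3}$, which has an increasing hazard rate. Here $v=J_3$. Admitting three bidders earns $34/35$, admitting four earns $31/35$, and admitting two earns an amount strictly in between.
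\end{example}

The priors in Theorem~\ref{thm:range}(ii) are tailored to $m$. We now fix the prior and let the market grow. Put $d(s)=1-v(1-s)$. We say that the prior has \emph{tail index} $\kappa\in(0,\infty)$ if $d(xs)/d(s)\to x^\kappa$ as $s\downarrow0$ for every $x>0$. Every beta distribution has a tail index. If the density $f$ is continuous and positive at $1$, then $\kappa=1$ and $d(s)\sim s/f(1)$.

\begin{theorem}[Optimal Prescreening in Large Markets]\label{thm:large}
Suppose that the prior has tail index $\kappa$, and let $d_m=d(1/m)$. As $m\to\infty$:
\begin{enumerate}[(i)]
\item $(1-\AP(2,m))/d_m\to\Gamma(1+\kappa)\,(1+\kappa/2)$.
\item Uniformly over all $n\in\{3,\dots,m\}$ and all equilibria,
\[
\frac{1-\AP(n,m)}{d_m}\ \ge\ \Gamma(1+\kappa)\min\Bigl\{1+\kappa,\ \frac{(2+\kappa)(3+\kappa)}{6}\Bigr\}-o(1).
\]
\item Both $(1-\SP(m))/d_m$ and $(1-\OPT(m))/d_m$ tend to $\Gamma(1+\kappa)\,(1+\kappa)$.
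\end{enumerate}
Hence, for all large $m$, admitting two is uniquely optimal and earns more than $\OPT(m)$.
\end{theorem}

The reason is that in a large market the few best bidders have almost the same valuation. For fixed $n$, they bid almost as in a symmetric contest with complete information, and each is about equally likely to win. The revenue is then at best the average of the top $n$ valuations, which is largest at $n=2$. Regularity of the prior is not needed.

By (i) and (iii), a second-price auction needs $(c_\kappa+o(1))\,m$ bidders to match $\AP(2,m)$, where
\[
c_\kappa=\Bigl(\frac{2+2\kappa}{2+\kappa}\Bigr)^{1/\kappa}.
\]
For a density that is continuous and positive at $1$, this is $c_1=4/3$. Since $c_\kappa\to1$ as $\kappa\to\infty$, the number $m+k$ in Theorem~\ref{thm:rank}(ii) cannot be replaced by $cm$ for any constant $c>1$ that is independent of the prior.

\section{Closing Remarks}\label{sec:closing}

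The advantage of a two-bidder all-pay auction over the standard formats does not depend on monotone bidding: it holds for every prior. The best size of the shortlist does depend on the prior, and it can be any number from $2$ to $m-1$.

Three questions remain. First, is admitting two optimal for all large $m$ under \emph{every} prior? We have proved this only for priors with a tail index. Second, our results for $n\ge3$ do not cover asymmetric equilibria. Third, we have assumed a perfect predictor. With noisy signals the kernel $y(\min\{u,s\})$ is replaced by one for which \eqref{eq:dom} need not hold, and a different description of the equilibrium seems to be required.

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proofs for Section~\ref{sec:beliefs}}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:exist}}]
Restrict bids to the grid $\{0,1/k,\dots,2\}$. Ex-ante payoffs are then weakly continuous in the strategies and affine in a bidder's own strategy. By the fixed point theorem of \citet{G52}, there is a symmetric equilibrium $\lambda_k$.

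Suppose that $\lambda_k$ gives mass at least $c$ to the bids in an interval $I\subset[0,1]$ of length $\eta$. Let bidder 1 replace her bids in $I$ by the first grid point above $I$. This costs at most $\eta+1/k$ and never turns a win into a loss. With probability at least $(c/2)^m$, bidders $1,\dots,n$ have types above $c/2$ and bids in $I$, and all others have types below $c/2$. On this event bidder 1 used to lose with probability at least $1/2$, and she now wins. Therefore
\[
\eta+1/k\ \ge\ \tfrac12\,v(c/2)\,(c/2)^m .
\]
The same argument without the grid shows that no symmetric equilibrium has an atom of bids. The inequality also shows that a weak subsequential limit $\lambda$ of the $\lambda_k$ has no atom of bids. Ties thus have probability zero under $\lambda$, and the equilibrium payoffs converge to the payoff of $\lambda$ against itself. The payoff of any measurable bid function with values in $[0,1]$, rounded up to the grid and played against $\lambda_k$, converges to its payoff against $\lambda$. Hence $\lambda$ is an equilibrium.

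For \eqref{eq:W}, choose the $n-1$ admitted rivals, and let $t$ be the highest of the other $m-n$ types. The bidder is admitted and wins against these rivals exactly when $t<u$ and each of them has a type above $t$ and a bid below $b$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:eq}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:eq}}]
Take any symmetric equilibrium $\lambda$. Since bids have no atoms, $\pi$ is continuous and $W(u,0)=0$. On $u>0$, best responses exist and have a closed graph. Each $S_b$ is therefore a compact subset of $\{v\ge b\}$, and on it $\varphi$ is continuous and at most $1/b$.

\step{Step 1: Bids have a density.}
Fix $b_0\in(0,v(1)]$ and let $u_0>0$ be the least type with $v(u_0)\ge b_0$. Let $I=(\beta,\beta']\subset[b_0,\infty)$, and let $\lambda_I$ be the measure of types who bid in $I$, with total mass $|\lambda_I|$. No such type gains by raising her bid to $\beta'$, so
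\[
\tfrac12\,y(u_0)|\lambda_I|^2\le\tfrac12\int\K\lambda_I\,d\lambda_I
=\int_{b\in I}\bigl(W(u,\beta')-W(u,b)\bigr)\,\lambda(du,db)\le\frac{(\beta'-\beta)\,|\lambda_I|}{b_0}.
\]
Thus bids have a locally bounded density on $(0,\infty)$. We can write $\lambda(du,db)=\rho_b(du)\,db$ and $W(u,b)=\int_0^bw_\beta(u)\,d\beta$, where $w_\beta=\K\rho_\beta$.

Call $b>0$ \emph{good} if $\partial_bW(u,b)=w_b(u)$ for every $u$, and $b$ is a best response for every type in $\supp\rho_b$. Almost every $b$ is good. The first property holds almost everywhere for all rational $u$ at once. It extends to all $u$ because the difference quotients are nondecreasing in $u$ and $w_b$ is continuous. The second property follows from the closed graph. At a good $b$, the first-order condition gives $w_b=\varphi$ on $\supp\rho_b\subset S_b$. By \eqref{eq:dom},
\begin{equation}\label{eq:upper}
\text{if } h\in\cC \text{ and } h\ge\varphi \text{ on } S_b, \text{ then } w_\beta\le h \text{ for all good } \beta\ge b .
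\end{equation}

\step{Step 2: Concavity.}
Let $0<b<b'$ and $h=(W(\cdot,b')-W(\cdot,b))/(b'-b)\in\cC$. We claim that $h\ge\varphi$ on $S_{b'}$. Otherwise $\varphi-h$ has a maximum $\delta>0$ on $S_{b'}$, attained at some $u^*$. Applying \eqref{eq:upper} to $h+\delta$ gives $w_\beta(u^*)\le\varphi(u^*)$ for all good $\beta\ge b'$. So $\pi(u^*,\cdot)$ is nonincreasing on $[b',\infty)$. As $u^*\in S_{b'}$, the bid $b'$ is a best response for $u^*$. Comparing it with $b$ gives $h(u^*)\ge\varphi(u^*)$, a contradiction.

By the claim and \eqref{eq:upper}, $w_\beta\le h$ for good $\beta\ge b'$. Letting $b\uparrow b'$ with $b'$ good, we get $w_\beta\le w_{b'}$. Hence $W(u,\cdot)$ and $\pi(u,\cdot)$ are concave. Consequently, for good $b$ and $u>0$,
\begin{equation}\label{eq:signs}
w_b(u)\ge\varphi(u)\ \text{ if } u\in S_b,\qquad
w_b(u)\le\varphi(u)\ \text{ if $u$ has a best response in } [0,b].
\end{equation}
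Together with \eqref{eq:upper}, this proves (ii) for every symmetric equilibrium.

\step{Step 3: Comparison.}
Take any symmetric equilibrium for $\tilde v\le v$ and mark its quantities with tildes. The function $Z(b)=\max_u(W-\widetilde W)(u,b)$ is nonnegative and continuous, is locally Lipschitz on $(0,\infty)$, and vanishes at $0$. Let $b$ be good for both equilibria, with $Z(b)>0$ and $Z$ differentiable at $b$. Let $u^*>0$ be the smallest maximizer. Then $Z'(b)=w_b(u^*)-\tilde w_b(u^*)$.

The derivative of $(W-\widetilde W)(\cdot,b)$ with respect to $y$ at $u$ is $\int_u^1(G-\widetilde G)(s,b)\,ds$. It vanishes at $u^*$, whether $u^*$ is interior or equals $1$. If $G\le\widetilde G$ held almost everywhere on a left neighborhood of $u^*$, this derivative would be nonpositive there, and $u^*$ would not be the smallest maximizer. So every left neighborhood contains a set of positive measure on which $G(u,b)>\widetilde G(u,b)$. On that set $G>0$ and $\widetilde G<1$, so \eqref{eq:signs} gives
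\[
w_b(u)\le\varphi(u)\le\tilde\varphi(u)\le\tilde w_b(u)
\]
almost everywhere. By continuity, $Z'(b)\le0$. Hence $Z\equiv0$, which is (iii). Taking $\tilde v=v$ shows that $W$ is the same in all symmetric equilibria. Since $W(\cdot,b)$ determines $G(\cdot,b)$ almost everywhere, the symmetric equilibrium is unique.

\step{Step 4: Asymmetric equilibria.}
For strategies that never bid above the valuation, define
\[
P(\lambda,\lambda')=\tfrac12\iint y(\min\{u,s\})\sgn(b-b')\,\lambda(du,db)\,\lambda'(ds,db')
-\int\varphi(u)\,b\,d\lambda+\int\varphi(s)\,b'\,d\lambda' .
\]
This is finite and antisymmetric. Dividing the payoff of type $u$ by $v(u)$ shows that the best responses to $\lambda'$ are the maximizers of $P(\cdot,\lambda')$. If $(\lambda,\lambda')$ is an equilibrium, then $P(\lambda,\lambda')\ge P(\lambda',\lambda')=0$, and likewise $P(\lambda',\lambda)\ge0$. Both are therefore zero, and $\max P(\cdot,\lambda)=0=P(\lambda,\lambda)$. So $\lambda$ is a symmetric equilibrium, and so is $\lambda'$. By Step~3 they coincide.
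\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:hazard}}]
Let $b$ be good.

\step{Proof of (i).}
Let $t\in S_b$ and let $\beta\le b$ be good, so that $t\in S_\beta$. For $c\in\supp\rho_\beta$ with $c>t$, \eqref{eq:signs} gives
\[
\int_t^c\brho_\beta\,dy=w_\beta(c)-w_\beta(t)\le\varphi(c)-\varphi(t)\le\frac{J(c)-J(t)}{v(t)}\le\frac{1-t}{v(t)}\bigl(y(c)-y(t)\bigr).
\]
Take $c$ to be the least support point above $t$, or let $c\downarrow t$ along the support if there is no least one. This yields $\brho_\beta(t)\le(1-t)/v(t)$, which is trivial if there is no support point above $t$. Integrating over $\beta\in(0,b)$ gives the bound on $\bmu_b(t)$. Next,
\[
\alpha_b(t)=w_b(t)-y(t)\brho_b(t)\ge\frac{J(t)-y(t)(1-t)}{v(t)}=\frac{t^{m-1}}{v(t)}.
\]
By concavity, $\pi(t,b)\ge\pi(t,0)=0$, which says that $M_b(t)\le rJ(t)$. Subtracting $y(t)\bmu_b(t)\ge r\,y(t)(1-t)$ gives the bound on $\Lambda_b(t)$.

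\step{Proof of (ii).}
For $t\in S_b$, both claims follow from (i). The measures $\rho_b$ and $\mu_b$ are carried by $S_b$. For general $t$, the four quantities therefore have the same values as at $\max(S_b\cap[0,t])$, and the claims follow because $v$ is nondecreasing. If that set is empty, then $\alpha_b(t)=\Lambda_b(t)=0$.

\step{Proof of (iii).}
We have just seen that the inequality holds on $S_b\supset\supp\mu_b$. Apply \eqref{eq:dom}.
\end{proof}

\subsection{Proofs for Section~\ref{sec:rank}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:rank}(i)}]
Until the last step, $v$ may be any profile. The revenue is
\begin{equation}\label{eq:RM}
\AP(2,m)=m\int_0^\infty\!\!\int J\,d\mu_b\,db=m\int_0^\infty\!\!\int_0^1M_b(u)\,du\,db .
\end{equation}
The winner's type $u$, the loser's type $s$ and the losing bid $b$ have the joint law $m\,y(\min\{u,s\})\,\mu_b(du)\rho_b(ds)\,db$. Moreover,
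\[
\int v(\min\{u,s\})\,y(\min\{u,s\})\,\rho_b(ds)=v(u)w_b(u)-\int_0^u\alpha_b\,dv .
\]
Integrating this against $m\,\mu_b(du)\,db$ gives $\E[V_{(2)}]$. Hence
\begin{equation}\label{eq:Xi}
\AP(2,m)-\SP(m)=m\int_0^\infty\Xi(b)\,db,\qquad
\Xi(b)=\int_0^1\alpha_b\bmu_b\,dv-\int(vw_b-J)\,d\mu_b .
\end{equation}
Fix a good $b$ with $\mu_b\ne0$, as otherwise $\Xi(b)=0$, and drop the subscript $b$. By \eqref{eq:signs}, $\rho\ne0$.

\step{Step 1: Bounding the rent.}
On $\supp\rho$ we have $vw=J$. Below $c=\min\supp\rho$, the ratio $w/y$ is constant and $J/y$ is strictly decreasing. So $vw<J$ on $(0,c)$, and $\mu$ has no mass there by \eqref{eq:signs}.

Call each remaining component $(a,c)$ of $(0,1)\setminus\supp\rho$ a \emph{gap}; then $a\in\supp\rho$. We claim that
\begin{equation}\label{eq:rent}
v(u)w(u)-J(u)<w(a)\bigl(v(u)-v(a)\bigr)\qquad\text{for } u\in(a,c).
\end{equation}
If $c\notin\supp\rho$, then $c=1$, $w(u)=w(a)$ and $J(u)>J(a)=v(a)w(a)$, as required. If $c\in\supp\rho$, write $y(u)=p\,y(a)+(1-p)\,y(c)$. Since $w$ is affine in $y$ on the gap and $J$ is strictly concave in $y$,
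\[
v(u)w(u)-J(u)<p\,w(a)\bigl(v(u)-v(a)\bigr)+(1-p)\,w(c)\bigl(v(u)-v(c)\bigr),
\]
which implies \eqref{eq:rent}. Define
\[
\sigma(t)=\begin{cases}\alpha(t)\bmu(t)-w(a)\,\mu((t,c))&\text{if $t$ lies in a gap $(a,c)$,}\\ \alpha(t)\bmu(t)&\text{otherwise.}\end{cases}
\]
Integrating \eqref{eq:rent} against $\mu$ and using Fubini's theorem, we obtain
\begin{equation}\label{eq:sigma}
\Xi(b)\ge\int_0^1\sigma\,dv,
\end{equation}
with strict inequality if $\mu$ gives mass to some gap.

\step{Step 2: $\sigma\ge\brho\Lambda$.}
Outside the gaps this is Lemma~\ref{lem:hazard}(ii). On a gap, $\alpha$ and $\brho$ are constants, and $w(a)=\alpha+\brho\,y(a)$. Thus
\begin{equation}\label{eq:sigmagap}
\sigma(t)=\alpha\,\bmu(c)-\brho\,y(a)\,\mu((t,c)).
\end{equation}
Lemma~\ref{lem:hazard}(ii) at points increasing to $c$ gives $\alpha\,\bmu(c)\ge\brho\,\Lambda(c)$. Since $y(a)\mu((t,c))\le\Lambda(c)-\Lambda(t)$, we get $\sigma(t)\ge\brho\,\Lambda(t)$.

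\step{Step 3: Conclusion.}
Let $Q(t)=m\int_0^\infty\brho_b(t)\Lambda_b(t)\,db$. This is the probability that the loser's type is above $t$ and the winner's type is not. By \eqref{eq:Xi} and Steps 1 and 2,
\begin{equation}\label{eq:gainQ}
\AP(2,m)-\SP(m)\ge\int_0^1Q\,dv=\E[V_{\mathsf{loser}}]-\E[V_{(2)}]\ge0 .
\end{equation}
Now let $v$ be strictly increasing. If $\mu$ gives mass to a gap, then $\Xi(b)>0$ by Steps 1 and 2. If it does not, then $\sigma=\alpha\bmu$, which is positive just above $\min\supp\rho$, and again $\Xi(b)>0$. Since $\mu_b\ne0$ for all small $b$, we conclude that $\AP(2,m)>\SP(m)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:rank}(ii)}]
Throughout, $m$ is large. We have $\SP(m)=\int_0^1\Pr\{\mathrm{Bin}(m,1-t)\ge2\}\,dv(t)$, and so
\begin{equation}\label{eq:onemore}
\SP(m+1)-\SP(m)=\int_0^1m(1-t)^2t^{m-1}\,dv(t).
\end{equation}
Put $t_0=1-20/m$, write $x=m(1-t)$, and define
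\[
\Delta=\AP(2,m)-\SP(m),\qquad L=\int_0^{t_0}x\,t^{m-1}\,dv(t),\qquad H=\int_{t_0}^1x^2\,dv(t).
\]
For fixed $u<u'<u''<1$ we have $L\ge m(1-u'')(u')^{m-1}(v(u'')-v(u'))$. Hence
\begin{equation}\label{eq:negl}
m\,u^{m-1}=o(L)\qquad\text{for every fixed } u<1 .
\end{equation}
We show that $L$ and $H$ are both $O(\Delta)$.

\step{Step 1: $L\le128\Delta$.}
Let $u_0=F(1/2)$. We claim that, for $0<t\le t_0$ and good $b\le v(t)/4$,
\begin{equation}\label{eq:early}
\sigma_b(t)\ge\tfrac18\bigl(\alpha_b(t)-\alpha_b(u_0)\bigr)\bmu_b(t).
\end{equation}
This is clear unless $t$ lies in a gap $(a,c)$ with $\mu_b((t,c))>0$. In that case let $s=\sup(S_b\cap(t,c))$. Apply Lemma~\ref{lem:hazard}(i) at points of $S_b\cap(t,c)$ tending to $s$. The constants $\alpha$ and $\brho$ of the gap then satisfy
\[
\alpha\ge\frac{s^{m-1}}{v(s)},\qquad \brho\le\frac{1-s}{v(s)},\qquad\text{and}\qquad \bmu_b(c)=\bmu_b(s)\ge\tfrac34(1-s).
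\]
Also,
\[
y(a)\,\mu_b((t,c))\le(m-1)t^{m-2}(s-t)\le\Bigl(\frac{m-2}{m-1}\Bigr)^{m-2}s^{m-1}\le\tfrac12s^{m-1}.
\]
By \eqref{eq:sigmagap}, $\sigma_b(t)\ge\alpha(1-s)/4$. If $s\le(1+t)/2$, this gives \eqref{eq:early}.

Suppose instead that $s>(1+t)/2$. Since $J(t)\le(1+x)t^{m-2}$ and $x\ge20$,
\[
\frac{J(t)}{s^{m-1}}\le2(1+x)\Bigl(\frac{2t}{1+t}\Bigr)^{m-2}\le2(1+x)e^{-x/4}<\frac12 .
\]
Then $J(a)/v(a)=w_b(a)\ge\alpha\ge s^{m-1}\ge2J(a)$, so $a\le u_0$. Hence $\alpha_b(t)=\alpha_b(a)\le\alpha_b(u_0)$, and \eqref{eq:early} holds because $\sigma_b\ge0$.

By Lemma~\ref{lem:hazard}(ii), $2\alpha_b\bmu_b\ge-\partial_b(\Lambda_b\bmu_b)$, and $\Lambda_b(t)\le\frac34t^{m-1}$ at $b=v(t)/4$. Therefore
\[
\int_0^{v(t)/4}\alpha_b(t)\bmu_b(t)\,db\ge\tfrac18(1-t)t^{m-1},
\qquad\text{while}\qquad\int_0^\infty\alpha_b(u_0)\,db=u_0^{m-1}.
\]
Now \eqref{eq:Xi}, \eqref{eq:sigma} and \eqref{eq:early} give $\Delta\ge L/64-m\,u_0^{m-1}/8$. By \eqref{eq:negl}, $L\le128\Delta$.

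\step{Step 2: Distance from uniform bidding.}
Let $v_0=v(t_0)\ge1/2$, $r(b)=(1-b/v_0)^+$ and
\[
D=m\int_0^\infty\!\!\int_0^1\bigl|M_b(u)-r(b)J(u)\bigr|\,du\,db .
\]
Consider the profile $\tilde v=\min\{v,v_0\}$, with all-pay revenue $\widetilde\R$. We have $\widetilde M_b\le M_b$ by Theorem~\ref{thm:eq}(iii), and $\widetilde M_b\le r(b)J$ by Lemma~\ref{lem:hazard}(iii). Since $m\iint rJ=v_0$, \eqref{eq:RM} gives
\[
D\le(\AP(2,m)-\widetilde\R)+(v_0-\widetilde\R).
\]
By \eqref{eq:gainQ} for the profile $\tilde v$, we have $\widetilde\R\ge\int_0^{t_0}\Pr\{\mathrm{Bin}(m,1-t)\ge2\}\,dv(t)$. The first difference is thus at most $\Delta+H/2$. The second is at most $\int_0^{t_0}(t^m+xt^{m-1})\,dv\le2L$. Hence
\begin{equation}\label{eq:D}
D\le257\Delta+H .
\end{equation}

\step{Step 3: $H=O(\Delta)$.}
Let $c_0=e^{-202}$ and $\eta=c_0/2400$. We claim that
\begin{equation}\label{eq:dich}
\eta x^2\le Q(t)+D\qquad\text{for all } t\in[t_0,1).
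\end{equation}
Suppose that $Q(t)<\eta x^2$, and choose $b^*$ with $\bmu_{b^*}(t)=(1-t)/2$. Since $Q(t)\ge\frac x2\Lambda_{b^*}(t)$, we have $\Lambda_{b^*}(t)\le2\eta x$. Write $z=m(1-u)$ and $Y(u)=y(u)/m$. For $z\in[20,201]$ we have $u\le t$, $Y(u)\ge c_0$ and $z\le J(u)/Y(u)\le z+1$. Moreover,
\[
0.5\,x\le\frac{M_{b^*}(u)}{Y(u)}\le0.5\,x+\frac{\Lambda_{b^*}(t)}{Y(u)}\le0.6\,x .
\]
Recall that $M_b$ is nonincreasing in $b$, and put $\ell=v_0x/200$.
\begin{itemize}
\item If $r(b^*)\le x/100$, then $b^*\ge\ell$ because $x\le20$. For $b\in[b^*-\ell,b^*]$ and $z\in[20,21]$, we have $M_b\ge0.5\,xY$ and $r(b)J\le0.33\,xY$.
\item If $r(b^*)>x/100$, then for $b\in[b^*,b^*+\ell]$ and $z\in[200,201]$, we have $M_b\le0.6\,xY$ and $r(b)J\ge xY$.
\end{itemize}
In both cases $D\ge\ell c_0x/6\ge\eta x^2$, which proves \eqref{eq:dich}. Integrating it against $dv$ and using \eqref{eq:gainQ} and \eqref{eq:D},
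\[
\eta H\le\Delta+(1-v_0)(257\Delta+H).
\]
As $v_0\to1$, this gives $H=O(\Delta)$.

\step{Step 4: Conclusion.}
Fix $\delta\in(0,1)$ and split the integral \eqref{eq:onemore} at $1-\delta$ and $t_0$. By \eqref{eq:negl} and Steps 1 and 3,
\[
\SP(m+1)-\SP(m)\le m(1-\delta)^{m-1}+\delta L+H/m\le(128\delta+o(1))\Delta .
\]
Since $\delta$ is arbitrary, the ratio tends to infinity. Finally, \eqref{eq:onemore} gives $\SP(m+k)-\SP(m)\le k(1+k/m)(\SP(m+1)-\SP(m))$, which is $o(\Delta)$ for fixed $k$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:opt}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:range}}]
Call a symmetric equilibrium $\lambda$ \emph{monotone} if, of two independent draws from $\lambda$, the higher type almost surely has the higher bid. Any two positive types are the top two with positive probability. An equilibrium is therefore efficient if and only if it is monotone. Write $\theta=\theta_n$. Type $u$ maximizes $\theta(u)W(u,b)-b$; let $\hat U(u)=U(u)/J_n(u)$ be the maximum, which is continuous on $(0,1]$.

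\step{Step 1: If $\theta$ is nondecreasing, every symmetric equilibrium is monotone.}
Otherwise, there is an optimal pair $(u,b')$ with $u>0$ such that types above $u$ bid below $b'$ with positive probability. As bids have no atoms, there is then an optimal pair $(u',b)$ with $u'>u$ and $b<b'$ such that types above $u$ bid in $(b,b')$ with positive probability. Let $\omega=W(\cdot,b')-W(\cdot,b)$. Optimality gives
\[
\theta(u)\,\omega(u)\ge b'-b\ge\theta(u')\,\omega(u').
\]
If $n<m$, then $\omega(u')>\omega(u)>0$ by \eqref{eq:W}. If $n=m$, then $\omega$ is a positive constant and $\theta=v$ is strictly increasing. Both cases are contradictions.

\step{Step 2: Proof of (i).}
For $n=m$, types are independent, the allocation is efficient by Step~1, and the lowest type earns nothing. By revenue equivalence \citep{M81}, the revenue is $\SP(m)$. Apply Theorem~\ref{thm:rank}(i).

\step{Step 3: Proof of (ii).}
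Let $v=J_k$, so that $\theta=J_k/J_n$ is smooth on $(0,1]$. Consider a monotone equilibrium. For almost every type $s$, her bid $b_s$ beats exactly the types below $s$. Hence $W(u,b_s)=s^{m-1}$ for $u\ge s$, and $W(u,b_s)=s^{m-1}J_n(u/s)$ for $u<s$. Let two types $u<s$ imitate each other. This gives
\[
u^{m-1}\bigl(\theta(s)-\theta(u)\bigr)\le\hat U(s)-\hat U(u)\le s^{m-1}\bigl(\theta(s)-\theta(u)J_n(u/s)\bigr)
\]
for almost all $0<u<s$, and so for all of them by continuity. Since $1-J_n(1-\varepsilon)=O(\varepsilon^2)$, it follows that
\begin{equation}\label{eq:env}
\hat U'(u)=u^{m-1}\theta'(u).
\end{equation}

If $n=k$, then $\theta\equiv1$, and every equilibrium is monotone by Step~1. By \eqref{eq:env}, $\hat U$ is constant. Since $0\le\hat U(u)\le u^{m-1}$, it is zero. By \eqref{eq:account}, the revenue is $\E[V_{(1)}]$. Conversely, an equilibrium with revenue $\E[V_{(1)}]$ must be monotone and have $U\equiv0$. Then \eqref{eq:env} forces $J_k/J_n$ to be constant, so $n=k$.
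\end{proof}

The proof of Theorem~\ref{thm:large} uses the following lemma. Let $\bar b(u)$ be the mean bid of type $u$, and let $B(t)$ be the average of $\bar b$ over $[t,1]$.

\begin{lemma}\label{lem:jensen}
Let $3\le n<m$, and let $T$ be the highest excluded type. In every symmetric equilibrium,
\[
\E\bigl[(B(T)-1/n)^2\bigr]\le2\,\E[1-V_{(n)}].
\]
\end{lemma}

\begin{proof}
Given $T$, the admitted types are i.i.d.\ uniform on $[T,1]$, and their bids have the distribution function $g=g(T,b)=(1-T)^{-1}\int_T^1G(s,b)\,ds$. So the revenue is $\R=n\int_0^1(1-\E g)\,db$. By \eqref{eq:W}, $m\int_0^1W(u,b)\,du=n\,\E[g^{n-1}]$.

For all $u$ and $b$ we have $W(u,b)-J_n(u)b\le U(u)+(1-v(u))J_n(u)$. Integrate this against $m\,du$. Since $m\int J_n=n$, and $m\int U\le1-\R$ by \eqref{eq:account}, we get
\[
\E[g^{n-1}]-b\le\frac{1-\R}{n}+\E[1-V_{(n)}].
\]
For $b\in[0,1]$ put $\gamma=b^{1/(n-1)}$. Then
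\begin{align*}
g^{n-1}-\gamma^{n-1}&=(n-1)\gamma^{n-2}(g-\gamma)+(g-\gamma)^2\sum_{i=0}^{n-3}(i+1)\gamma^ig^{n-3-i}\\
&\ge(n-1)\gamma^{n-2}\bigl[(g-\gamma)+\tfrac12(g-\gamma)^2\bigr],
\end{align*}
where we kept only the term $i=n-3$. Take expectations and integrate over $\gamma\in[0,1]$, noting that $db=(n-1)\gamma^{n-2}d\gamma$. Since $\int_0^1\E[g-\gamma]\,db=(1-\R)/n$, we obtain $\int_0^1\E[(g-\gamma)^2]\,db\le2\,\E[1-V_{(n)}]$. Finally, $B(T)-1/n=\int_0^1(\gamma-g)\,db$, and the Cauchy--Schwarz inequality applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:large}}]
We write functions of the type as functions of $x=m(1-u)\in[0,m]$. Let $q(x)$ be the probability that type $x$ is admitted and wins. Then $q$ is the density of the winner's $x$, and
\begin{equation}\label{eq:loss}
vq=J_n\bar b+U,\qquad 1-\R=\int_0^md(x/m)\,q(x)\,dx+\int_0^mU(x)\,dx .
\end{equation}
Since $d$ is monotone, $d(x/m)/d_m\to x^\kappa$ uniformly on bounded sets. Fix an integer $j>\kappa$. Potter's bound \citep[Theorem~1.5.6]{BGT87} gives a constant $C$ with
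\[
d(x/m)\le Cd_m\max\{1,x\}^j\qquad\text{for all } x\le m \text{ and all large } m.
\]
The $j$th moment of the $n$th smallest of the $m$ values of $x$ is at most $(n+j)^j$. Hence
\begin{equation}\label{eq:potter}
\E[1-V_{(n)}]=O(n^jd_m)\quad\text{uniformly in } n.
\end{equation}
For fixed $n$, $J_n(x)$ tends to $p_n(x)=e^{-x}\sum_{i<n}x^i/i!$ locally uniformly, and
\[
A_n:=\frac1n\int_0^\infty x^\kappa p_n(x)\,dx=\frac1n\sum_{i=1}^n\frac{\Gamma(i+\kappa)}{\Gamma(i)}
\]
is increasing in $n$. Here $A_2=\Gamma(1+\kappa)(1+\kappa/2)$ and $A_3=\Gamma(1+\kappa)(2+\kappa)(3+\kappa)/6$. By dominated convergence, $(1-\SP(m))/d_m\to\Gamma(2+\kappa)$.

\step{Proof of (i).}
Let $n=2$. By Theorem~\ref{thm:rank}(i), $\R\to1$, so $\int U\,dx\to0$. Integrating Lemma~\ref{lem:hazard}(iii) over $b$ shows that $\K((\frac12-\bar b)\,du)\ge0$. By \eqref{eq:RM}, the integral of this function against $dx$ is $1-\R$, which tends to $0$. In the variable $x$, the kernel of $\K$ tends to $e^{-\max\{x,x'\}}$ and is bounded by $e^{-\max\{x,x'\}/3}$. Any weak$^*$ limit $h$ of $\frac12-\bar b$ in $L^\infty(0,\infty)$ therefore satisfies
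\[
\int_0^\infty e^{-\max\{x,x'\}}h(x')\,dx'=0\qquad\text{for all } x.
\]
Differentiating gives $\int_0^xh=0$ for all $x$, so $h=0$.

By \eqref{eq:loss}, $q$ converges weakly to $p_2/2$, and so does the loser's density $J_2-q$. Both are at most $J_2\le(1+x)e^{-x/3}$. By Potter's bound, the expected values of $(1-\text{valuation})/d_m$ for the winner and for the loser both tend to $A_2$. By \eqref{eq:account} and Theorem~\ref{thm:rank}(i), the revenue lies between the loser's and the winner's expected valuations. This proves (i).

\step{Proof of (ii).}
It suffices to consider a sequence of triples $(m,n,\lambda)$, with $m\to\infty$ and $n\ge3$, along which $(1-\R)/d_m$ converges to a finite limit. Then $\int U\,dx\to0$. Let $\delta(K)=1-J_n(K)$, evaluated at $x=K$. For $n<m$, the density of $m(1-T)$ is
\[
\psi(x)=\binom{m-1}{n}(x/m)^n(1-x/m)^{m-n-1}.
\]
After passing to a subsequence, one of three cases holds.

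\emph{Case 1: $n$ is constant.} Here $\psi\to x^ne^{-x}/n!$ locally uniformly. By Lemma~\ref{lem:jensen} and \eqref{eq:potter}, $B\to1/n$ in $L^2$ on compact subsets of $(0,\infty)$. The functions $xB(x)=\int_0^x\bar b$ are $1$-Lipschitz, so they converge to $x/n$ for every $x$. By \eqref{eq:loss}, $q\to p_n/n$ weakly on bounded intervals. The limit of $(1-\R)/d_m$ is thus at least $A_n\ge A_3$.

\emph{Case 2: $n\to\infty$ and $\delta(K)\ge c\,d_m$ for some fixed $K,c>0$.} Then $n<m$. Since $\delta(K)\le\binom{m-1}{n}(K/m)^n$, we have $\psi(x)\ge c\,2^nd_m(1-x/m)^m$ for $x\ge2K$. For every fixed $K'>2K$, Lemma~\ref{lem:jensen} and \eqref{eq:potter} give
\[
\int_{2K}^{K'}(B-1/n)^2\,dx=O(n^j2^{-n})\to0 .
\]
So $\int_0^x\bar b\to0$ for every $x$, and then $\int_0^xq\to0$ by \eqref{eq:loss}. This forces $(1-\R)/d_m\to\infty$, so the case does not occur.

\emph{Case 3: $\delta(K)=o(d_m)$ for every fixed $K$.} Fix $K$ and $\zeta>1$. For $x\le K$, let the higher type $x/\zeta$ imitate type $x$. By Lemma~\ref{lem:exist}, $W$ is nondecreasing in the type, and bids are at most $1$. So for almost every $x\le K$,
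\begin{equation}\label{eq:mimic}
U(x/\zeta)\ge U(x)+\bigl(d(x/m)-d(x/(\zeta m))\bigr)q(x)-\delta(K).
\end{equation}
Integrate over $[0,K]$ and use $\int_0^KU(x/\zeta)\,dx\le\zeta\int_0^KU$. This gives
\[
\frac1{d_m}\int_0^KU\,dx\ge\kappa_\zeta\int_0^Kx^\kappa q\,dx-o(1),\qquad\kappa_\zeta=\frac{1-\zeta^{-\kappa}}{\zeta-1}.
\]
Let $\chi(x)=\min\{(1+\kappa_\zeta)x^\kappa,K^\kappa\}$, a nondecreasing function. By \eqref{eq:loss}, $(1-\R)/d_m\ge\int\chi q\,dx-o(1)$. The winner's $x$ is at least the smallest of the $m$ values of $x$, which is asymptotically exponential with mean $1$. The limit of $(1-\R)/d_m$ is therefore at least $\int_0^\infty\chi(x)e^{-x}dx$. Letting $K\to\infty$ and $\zeta\downarrow1$ gives the lower bound $(1+\kappa)\Gamma(1+\kappa)$. This proves (ii).

\step{Proof of (iii).}
The limit for $\SP(m)$ was found above, and $\OPT(m)\ge\SP(m)$. For the reverse bound, take any incentive compatible and individually rational mechanism that does not use the predictor. Let $q$ and $U$ be its interim allocation and payoff, averaged over the bidders. Since types are independent, \eqref{eq:mimic} holds with $\delta(K)=0$. Count an unsold item as won by $x=\infty$, with valuation $0$. The argument of Case~3 then gives $\liminf(1-\OPT(m))/d_m\ge\Gamma(2+\kappa)$.

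Finally, $1+\kappa/2$ is smaller than both $1+\kappa$ and $(2+\kappa)(3+\kappa)/6$, which gives the last sentence of the theorem.
\end{proof}

\end{document}
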